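\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large A periodic network of Helmholtz resonators whose spectrum
is not absolutely continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Neumann Laplacian on a connected periodic domain in
$\R^d$, $d\ge3$, can have an eigenvalue, even though Rellich's compactness
theorem holds on the periodicity cell. The eigenvalue can be prescribed,
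and the domain can be a waveguide or periodic in all directions. The
corresponding Floquet band is exactly flat, although the equation has
constant coefficients and unique continuation holds. The domain consists of
Helmholtz resonators that are joined by infinitely many generations of thin
channels. The homogenized effect of each generation cancels the leakage left
by the earlier ones. The boundary is not Lipschitz.
\end{abstract}

\section{Introduction}

This article concerns sound in a periodic structure with rigid walls. Such a
structure can forbid propagation at some frequencies. It is not expected to
hold a wave in place, since a wave that is excited in one cell should leak
into the identical neighboring cells.

To make this precise, let $\Omega\subset\R^d$ be open, connected and invariant
under a lattice $G$ of translations. We ask whether
\begin{equation}\label{eq:helm}
 -\Delta u=\lambda u\ \text{ in }\Omega,\qquad
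 \partial_\nu u=0\ \text{ on }\partial\Omega
\end{equation}
can have a weak solution $0\ne u\in H^1(\Omega)$. Floquet theory applies as
soon as
\begin{equation}\label{eq:rellich}
 \text{the embedding } H^1(\Omega/G)\subset L^2(\Omega/G)\text{ is compact.}
\end{equation}
All quasi-periodic cell problems then have discrete spectrum, and the
spectrum on $\Omega$ consists of bands. It has no singular continuous part
\cite{FS}, so it is absolutely continuous unless there is an eigenvalue,
that is, a flat band. To exclude flat bands is a long-standing problem for
periodic operators and waveguides in dimension $d\ge3$, see
\cite{Kuchment}. The known counterexample for a scalar second order equation
in $\R^d$ has a compactly supported eigenfunction \cite{Filonov}. This
mechanism is not available in \eqref{eq:helm}, whose solutions are analytic.

We show that flat bands occur nevertheless. Like
Lamacz and Schweizer \cite{LS}, we equip cavities with channels far below the
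scale of the cell. When the openings are scaled correctly, the channels leave
a term of order one in the homogenized equation, and its coefficient is set
by their geometry. We let the channels run from one cell to another. The
effective term is then a nonlocal coupling between the cells, and we can
prescribe its kernel.

We begin with isolated resonators, one of which carries a standing wave. Once
they are connected, the wave leaks. The leakage can be compensated by a small
flux through the resonator walls, and this flux can be drawn from the
resonator that carries the wave. Its two chambers oscillate in opposite
phase, so both signs are available. The homogenized channels deliver the flux
exactly. Actual channels make a small error, which is treated by a further
generation of channels, and so on.

The main obstacle is \eqref{eq:rellich}. Long channels have low resonance
frequencies of their own, and infinitely many of them destroy compactness. We
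therefore taper the channels, more strongly in each generation. A tapered
channel attenuates the signal exponentially in its length. For this reason
the required flux has to decay at higher and higher exponential rates.

\subsection{Main result}

\begin{theorem}[A flat band]\label{thm:main-1}
Let $d\ge3$, $1\le k\le d$ and $\lambda>0$. There is a connected open set
$\Omega\subset\R^d$, invariant under $G=\Z^k\times\{0\}$ and bounded in the
remaining $d-k$ directions, such that \eqref{eq:rellich} holds and some
$0\neq u\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:weak}
 \int_\Omega\nabla u\cdot\nabla\fhi=\lambda\int_\Omega u\fhi
 \qquad\text{for all }\fhi\in H^1(\Omega).
\end{equation}
In particular, $\lambda$ is an eigenvalue of infinite multiplicity of the
Neumann Laplacian on $\Omega$, and the spectrum is not absolutely continuous.
\end{theorem}

The case $k=1$ is a periodic waveguide, the case $k=d$ a sonic crystal. Since
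$\lambda$ is arbitrary, the wavelength may be much larger than the period.
Theorem \ref{thm:main-1} will follow from the more detailed Theorem
\ref{thm:main-2}.

\begin{remark}
The theorem answers the question of absolute continuity, in the negative, for
the class of domains with \eqref{eq:rellich} in every dimension $d\ge3$. Our
domain is an increasing union of periodic Lipschitz domains, but it has
infinitely many channels per cell. We do not decide the question for
Lipschitz or smooth boundaries, for the Dirichlet condition, or for $d=2$.
\end{remark}

\subsection{Literature}

{\bf Absolute continuity.} Most proofs follow the method of Thomas
\cite{Thomas} for periodic Schr\"odinger operators; a survey is given in
\cite{Kuchment}. Simply connected planar waveguides have been treated with
conformal and quasiconformal maps \cite{SW,SS,ShS}. In higher dimensions there
are results for straight cylinders \cite{KF} and for smooth waveguides with a
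reflection symmetry \cite{Friedlander}.

{\bf Flat bands.} We know of three relevant kinds of examples.

{\em (a) Rough coefficients.} Filonov \cite{Filonov} constructed a periodic
divergence form operator with H\"older coefficients in $\R^d$, $d\ge3$, that
has a compactly supported eigenfunction. This is the closest earlier result.

{\em (b) Curved manifolds.} Landau levels produce eigenvalues on abelian
covers of certain circle bundles \cite{KOS}. These examples rely on a
continuous symmetry of a curved metric.

{\em (c) Limit models.} Periodic metric graphs often have flat bands, and they
approximate thin domains; see \cite{CW} for a recent result on resonant thin
structures. For the domain itself, such an approximation gives narrow bands
but no eigenvalue.

To our knowledge, Theorem \ref{thm:main-1} gives the first flat band for the
Euclidean Laplacian on a connected periodic domain with
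\eqref{eq:rellich}.

{\bf Resonators and nonlocal limits.} Rooms and passages are a classical tool
for designing spectra \cite{HSS}, including spectral gaps of periodic domains
\cite{Khrabustovskyi}. An induction over infinitely many scales is used in
\cite{AGQ} to open infinitely many gaps. That thin connections can have
nonlocal limits goes back to Khruslov, see \cite{MK}. Camar-Eddine and
Seppecher \cite{CS} realized general nonnegative interaction kernels by
diffusion in three dimensions. Proposition \ref{prop:hom} is a result of this
type, and it generalizes the flow rule of \cite{LS}. Our contribution is the
passage from such approximate realizations to an exact eigenfunction, with
compactness preserved.

{\bf Further tools.} The effect of tapering is known from Neumann horns
\cite{DS}. We lay out the channels in the manner of Kolmogorov and Barzdin
\cite{KB}. We also use the duality between controllability and unique
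continuation \cite{Lions}.

\subsection{Geometry}\label{ssec:geo}

From now on, $G=2\Z^k\times\{0\}$ and $\lambda>0$ is small. This suffices: for
a positive integer $q$, the domain $\Omega/(2q)$ is $\Z^k$-periodic and has the
eigenvalue $4q^2\lambda$, and \eqref{eq:rellich} passes to sublattices of
finite index.

Every channel has a {\em generation} $j\ge0$ and a {\em type}. The type is
either a lattice vector $n\in G$ or the symbol $*$, which denotes a loop. With
the $\ell^1$-norm $|n|_1$, and $|*|_1:=0$, we set
\[
 L_n:=|n|_1+d+3,\qquad \delta_n:=c\,2^{-|n|_1},\qquad
 \rho_j:=2^{j+2},\qquad m_j:=2^{-dj}m_0 .
\]
Here $c>0$ is so small that $\sum(L_n+1)\delta_n<1/2$, summed over all types.
The number $m_0>0$ is chosen below. We write $B_w$ for the open ball of radius
$w$ about $0$ in $\R^{d-1}$.

\smallskip{\bf The resonator.} For $0<\alpha\le1/4$ let
\[
 Q:=\big((0,1)^{d-1}\times(-1,0)\big)\setminus
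 \big([\tfrac38,\tfrac58]\times[\alpha,1-\alpha]^{d-2}\times[-1+\alpha,-\alpha]\big).
\]
This is a pair of chambers, joined by a neck with cross section of order
$\alpha$. The top face is $\Gamma:=(0,1)^{d-1}\times\{0\}$. We put
$\Gamma^+:=\Gamma\cap\{x_1<1/4\}$ and $\Gamma^-:=\Gamma\cap\{x_1>3/4\}$.

Let $\lambda(\alpha,m)$ be the minimum of
$(\int_Q|\nabla u|^2-m\int_\Gamma u^2)/\int_Qu^2$ among functions that are odd
with respect to the plane $x_1=1/2$. It is continuous in $(\alpha,m)$, and
$\lambda(1/4,0)>0$. A test function with the values $\pm1$ in the chambers
shows $\lambda(\alpha,m)\le C\alpha$ for $m\ge0$. We fix
$0<\lambda<\min\{1,\lambda(1/4,0)\}$, and then $m_0>0$ so small that
$\lambda(1/4,m_0)>\lambda$ and
\begin{equation}\label{eq:m0}
 16\,m_0/\lambda\le|B_{\delta_*/8}| .
\end{equation}
Finally we tune $\alpha$ so that $\lambda(\alpha,m_0)=\lambda$. A minimizer
$u_0$ satisfies
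\begin{equation}\label{eq:u0}
 \int_Q(\nabla u_0\cdot\nabla\fhi-\lambda u_0\fhi)-m_0\int_\Gamma u_0\fhi=0
 \qquad\text{for all }\fhi\in H^1(Q).
\end{equation}
We can take $u_0\ge0$ for $x_1<1/2$. It does not vanish identically on
$\Gamma^+$, since it would then have zero Cauchy data there. We normalize it so
that its averages over $\Gamma^\pm$ are $\pm1$. The initial domain is the
disconnected set $\Omega_0:=Q+G$.

\smallskip{\bf The free part of the wall.} Generation $j$ is attached within
$\Gamma_j+G$, where $\Gamma_j:=F_j^{d-1}\times\{0\}$. The set
$F_j\subset(0,1)$ has measure $2^{-j}$ and is a finite union of disjoint open
intervals of equal length. We start with the four quarters of $(0,1)$. By
$\nu_j$ we denote the surface measure on $\Gamma_j$, normalized to mass one.

Given $F_j$, let $N$ be a large multiple of the number of its intervals. We cut
$F_j$ into $N$ equal {\em coarse} intervals, and each of these into $N$ {\em
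fine} intervals of length
\[
 \eps=2^{-j}N^{-2}.
\]
The products of coarse intervals are cubes $I\subset\Gamma_j$, which we call
{\em panels}. The set $F_{j+1}$ is the union of the right halves of the fine
intervals. Thus $\nu_{j+1}(I)=\nu_j(I)=N^{1-d}$ for all panels, and
$\nu_j(\Gamma^\pm)=1/4$ for all $j$.

\smallskip{\bf Channel construction.} The next lemma provides the center
lines. Its proof, given in the appendix, is the place where $d\ge3$ is needed.

\begin{lemma}[Disjoint paths]\label{lem:paths}
Given the earlier generations and a finite set of types, there are, for large
$N$, the following curves of generation $j$.
\begin{enumerate}
\item For each given type $n\in G$ and each pair of panels $I,J$, one curve
from $I$ to $J+n$.
\item For the type $*$ and each panel $I$, exactly $N^{d-1}$ curves with both
ends in $I$.
\end{enumerate}
A curve of type $n$ is of class $C^1$, has length $1\le\ell\le L_n+1$ and is
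vertical near its ends. It consists of segments and at most $(d+1)L_n$ quarter
circles of radius $\delta_n\eps/4$. The closed tubes of radius
$\delta_n\eps/8$ about these curves and their $G$-translates are embedded. They
are disjoint from each other and from the tubes of earlier generations. They
meet $\bar\Omega_0$ only in their end discs, which lie in the indicated panels
and are disjoint from $\Gamma_{j+1}+G$.
\end{lemma}

Let $\gamma:[0,\ell]\to\R^d$ be one of these curves, parametrized by arc
length, and let $\mathbf e_1(t),\dots,\mathbf e_{d-1}(t)$ be a parallel
orthonormal normal frame. For $0<w\le\delta_n\eps/8$, the {\em channel} with
opening area $A=|B_w|$ is $K:=\Psi([0,\ell]\times B_w)$, where
\begin{equation}\label{eq:channel}
 \Psi(t,y):=\gamma(t)+b(t)^{\frac1{d-1}}\sum_iy_i\mathbf e_i(t),\qquad
 b(t):=e^{-2\rho_j\min\{t,\ell-t\}}.
\end{equation}
Its cross section has area $Ab(t)$. The value $A=0$ means that the channel is
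omitted.

\smallskip{\bf Macroscopic geometry.} We obtain $\Omega_{j+1}$ from $\Omega_j$
by adding finitely many channels of generation $j$ and their $G$-translates.
Each $\Omega_j$ is open, periodic and has Lipschitz boundary. The final domain
is $\Omega:=\bigcup_j\Omega_j$.

\subsection{Solutions with a defect}

All functions are real. For a Lipschitz function $\theta:\R^d\to\R$ and an open
set $U$, the space $H_\theta(U)$ consists of the functions
$u\in H^1_{\rm loc}(U)$ with
\[
 \|u\|_{\theta,U}^2:=\int_Ue^{2\theta}(|\nabla u|^2+u^2)<\infty .
\]
For functions or traces on $\Gamma_j+G$ we write $f_g(x):=f(x+g)$ and
\[
 |f|_\theta^2:=\sum_{g\in G}e^{2\theta(g)}\|f_g\|^2_{L^\infty(\Gamma_j)},\qquad
 \la f,\fhi\ra_j:=\sum_{g\in G}\int f_g\fhi_g\,d\nu_j .
\]
A real index $R$ stands for the weight $\theta(x)=R|x|$. With
$p^\pm:=4\cdot{\bf1}_{\Gamma^\pm}$ we define the averages
$P^\pm_g(u):=\int u_gp^\pm\,d\nu_j$. We use the symmetric and translation
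invariant forms
\[
 a_U(u,\fhi):=\int_U(\nabla u\cdot\nabla\fhi-\lambda u\fhi),\qquad
 c_j(u,\fhi):=a_{\Omega_j}(u,\fhi)-m_j\la u,\fhi\ra_j .
\]
The last term anticipates the volume of the channels that are still to be
built.

\begin{definition}\label{def:sol}
A {\em normalized solution of rate $R>0$} on $\Omega_j$ is a pair $(u,f)$ with
$u\in H_R(\Omega_j)$ and $|f|_R<\infty$ such that
\[
 c_j(u,\fhi)=\la f,\fhi\ra_j\quad\text{for all }\fhi\in H_{-R}(\Omega_j),
 \qquad P_g^\pm(u)=\begin{cases}\pm1&g=0,\\0&g\ne0.\end{cases}
\]
We call $f$ the {\em defect}.
\end{definition}

We extend $u_0$ by zero to the other resonators. By \eqref{eq:u0}, the pair
$(u_0,0)$ is a normalized solution on $\Omega_0$ of every rate.

To adjust averages, we fix smooth functions $\zeta^\pm$ on $\R^d$, supported
within distance $1/4$ of $\Gamma$, with $\zeta^\pm=1$ on $\Gamma^\pm$ and
$\zeta^\pm=0$ on $\Gamma^\mp$. Adding $\zeta^\pm(\cdot-g)$ to a function raises
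$P^\pm_g$ by one and leaves all other averages unchanged.

\section{Homogenization of one generation}

In this section $\Omega_j$ and $F_j$ are fixed and $\rho=\rho_j$. We consider a
fixed finite set of types and let $N\to\infty$, that is, $\eps\to0$. Constants
$C$ may depend on these fixed data, but not on $\eps$ or on the opening areas.

\subsection{The single channel}

We regard a function $\eta(t)$ on $(0,\ell)$ also as a function on $K$. For
$\fhi\in H^1(K)$, let $\Phi(t)$ be the average of $\fhi(\Psi(t,\cdot))$ over
$B_w$. We set
\[
 q(\eta,\xi):=\int_0^\ell b\,(\eta'\xi'-\lambda\eta\xi)\,dt,\qquad
 D_n:=e^{(2\rho+1)(L_n+1)}.
\]

\begin{lemma}[Flow rule for a tapered channel]\label{lem:channel}
Let $K$ be a channel of type $n$.
\begin{enumerate}
\item The equation $(b\eta')'+\lambda b\eta=0$ has a unique solution with given
end values. There are numbers $\mu,\tau$, depending only on
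$\ell,\rho,\lambda$ and bounded by $C$, such that for every solution $\eta$ and
every $\xi\in H^1(0,\ell)$
\begin{equation}\label{eq:flow}
 q(\eta,\xi)=-\mu\big(\eta(0)\xi(0)+\eta(\ell)\xi(\ell)\big)
 -\tau\big(\eta(0)\xi(\ell)+\eta(\ell)\xi(0)\big).
\end{equation}
They satisfy
\begin{equation}\label{eq:mutau}
 1+|\mu|\le D_n\tau,\qquad \mu+\tau\ge\lambda/(4\rho).
\end{equation}
\item For $\eta\in W^{1,\infty}(0,\ell)$ and $\fhi\in H^1(K)$,
\begin{equation}\label{eq:consist}
 |a_K(\eta,\fhi)-A\,q(\eta,\Phi)|\le
 C(A\eps)^{1/2}\|\eta\|_{W^{1,\infty}}\|\fhi\|_{H^1(K)} .
\end{equation}
\item Let $\Sigma_K$ be the union of the two end discs. For small $\eps$,
\begin{align}
 \tfrac12A\int_0^\ell b\Phi^2\le\int_K\fhi^2
 &\le\tfrac32A\int_0^\ell b\Phi^2+C\eps^2\int_K|\nabla\fhi|^2,\label{eq:cross}\\
 \int_K\fhi^2&\le\frac2\rho\int_{\Sigma_K}\fhi^2
 +\frac4{\rho^2}\int_K|\nabla\fhi|^2 .\label{eq:poinc}
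\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1. The one-dimensional problem.} On $(0,\ell/2)$ we have
$b'=-2\rho b$. An integration by parts on this interval gives
$2\rho\int b\xi^2\le\xi(0)^2+2\int b|\xi\xi'|$. We use Young's inequality and
argue in the same way on the other half. This yields
\begin{equation}\label{eq:hardy}
 \int_0^\ell b\xi^2\le\frac{\xi(0)^2+\xi(\ell)^2}{\rho}
 +\frac1{\rho^2}\int_0^\ell b\xi'^2 .
\end{equation}
Since $\lambda\le1$ and $\rho\ge4$, the form $q$ is coercive on $H^1_0(0,\ell)$.
This gives unique solvability, with bounds that are uniform for
$1\le\ell\le L_n+1$.

Let $\psi$ be the solution with $\psi(0)=1$ and $\psi(\ell)=0$. We put
$\mu:=\psi'(0)$ and $\tau:=-\psi'(\ell)$. Then \eqref{eq:flow} follows by
integration by parts and symmetry. Testing with the negative part of $\psi$
shows $\psi\ge0$, hence $\tau\ge0$. We have $|\psi''|\le2\rho|\psi'|+|\psi|$.
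Gronwall's inequality for $|\psi|+|\psi'|$, started at $t=\ell$, gives
$1+|\mu|\le D_n\tau$.

The solution $\eta=\psi+\psi(\ell-\cdot)\ge0$ has end values $1$, and $b\eta'$
is nonincreasing. Hence $\eta\ge1$. With $\xi=1$ in \eqref{eq:flow} we obtain
$2(\mu+\tau)=\lambda\int b\eta\ge\lambda(1-e^{-\rho\ell})/\rho\ge\lambda/(2\rho)$.

\smallskip{\em Step 2. Comparison with the channel.} The volume element of
\eqref{eq:channel} is $\mathcal Jb\,dy\,dt$. Here $\mathcal J=1$ on the
segments. On the arcs, whose total length is at most $C\eps$, we have
$1/2\le\mathcal J\le3/2$. Moreover,
\[
 \nabla t=\gamma'/\mathcal J,\qquad
 \partial_t(\fhi\circ\Psi)=\mathcal J\,\gamma'\cdot\nabla\fhi+O(\eps)|\nabla\fhi| .
\]
The integrands of $a_K(\eta,\fhi)$ and $Aq(\eta,\Phi)$ with respect to
$b\,dy\,dt$ therefore differ by at most
$C(|\mathcal J-1|+\eps)\|\eta\|_{W^{1,\infty}}(|\nabla\fhi|+|\fhi|)$. The
Cauchy--Schwarz inequality gives \eqref{eq:consist}. The inequalities of Jensen
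and Poincar\'e on the cross sections give \eqref{eq:cross}. Finally,
$A\int b\Phi'^2\le2\int_K|\nabla\fhi|^2$ for small $\eps$. Together with
\eqref{eq:cross} and \eqref{eq:hardy}, this proves \eqref{eq:poinc}.
\end{proof}

\subsection{The effective coupling}

A {\em kernel} is a family $\kappa=(\kappa_n)_{n\in G}$ of bounded measurable
functions on $\Gamma_j\times\Gamma_j$. It defines the form
\begin{equation}\label{eq:S}
 S_\kappa(u,\fhi):=\sum_{g,n\in G}\iint\kappa_n(x,y)
 \big[u_g(x)\fhi_{g+n}(y)+\fhi_g(x)u_{g+n}(y)\big]\,d\nu_j(x)\,d\nu_j(y).
\end{equation}
The numbers $D_n$ and $1/\delta_n$ grow at most exponentially in $|n|$. We can
therefore fix increasing rates $R_j\ge j+1$ and numbers $\beta_j>0$, depending
only on $j,d,k,m_0$, such that
\begin{equation}\label{eq:adm}
 0\le\kappa_n\le\beta_je^{-R_j|n|}\quad\text{for all }n\in G
\end{equation}
implies
\begin{equation}\label{eq:fit}
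 2^{j(d-1)}D_n\|\kappa_n\|_\infty\le|B_{\delta_n/8}|\quad\text{for all }n\in G,
 \qquad 4\sum_{n\in G}D_n\|\kappa_n\|_\infty\le m_j .
\end{equation}
It is essential that $R_j$ and $\beta_j$ do not depend on the values of $N$
chosen in earlier generations.

As long as $N$ is not fixed, we write $\Omega^\eps$, $\nu^\eps$, $c^\eps$,
$\la\cdot,\cdot\ra^\eps$ and $P_g^{\pm,\eps}$ for the objects with index $j+1$.

\begin{proposition}[Realization of a kernel]\label{prop:hom}
Let $\kappa$ satisfy \eqref{eq:adm}, with only finitely many $\kappa_n\ne0$.
One can choose the opening areas and linear extension maps $E^\eps$ from
$\Omega_j$ to $\Omega^\eps$ with the following property. For $R\ge0$ and
$v\in H_R(\Omega_j)$ we have $E^\eps v\in H_R(\Omega^\eps)$ and
\begin{equation}\label{eq:hom}
 |c^\eps(E^\eps v,\fhi)-c_j(v,\fhi)+S_\kappa(v,\fhi)|
 \le o(1)\,\|\fhi\|_{-R,\Omega^\eps}\qquad(\eps\to0),
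\end{equation}
uniformly in $\fhi$. In a channel, $E^\eps v$ depends only on the values of $v$
in the resonators at its ends. If $\kappa_n\neq0$, some channel joins $Q$ to
$Q+n$. Furthermore,
\begin{equation}\label{eq:free}
 |\la z,\fhi\ra^\eps-\la z,\fhi\ra_j|\le o(1)\|\fhi\|_{-R,\Omega_0},\qquad
 \sum_ge^{2R|g|}|P_g^{\pm,\eps}(z)-P_g^\pm(z)|^2\to0
\end{equation}
for every fixed $z$ with $\sum_ge^{2R|g|}\|z_g\|^2_{L^2(\Gamma_j)}<\infty$.
\end{proposition}

\begin{proof}
{\em Step 1. Panel averages.} Let $\Pi$ replace a function on $\Gamma_j+G$ by
its $\nu_j$-averages over the translated panels. The diameter of the panels
tends to zero, so $\Pi z\to z$ in $L^2(\Gamma_j)$ for fixed $z$. The trace
operator is compact, and hence
\begin{equation}\label{eq:Pi}
 \|\fhi-\Pi\fhi\|_{L^2(\Gamma_j)}\le o(1)\|\fhi\|_{H^1(Q)}
\end{equation}
uniformly in $\fhi$. The measures $\nu^\eps$ and $\nu_j$ give the same mass to
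each panel, $\nu^\eps\le2^{d-1}\nu_j$, and $p^\pm$ is constant on panels. The
differences in \eqref{eq:free} thus vanish for $\Pi z$ and $\Pi\fhi$. Claim
\eqref{eq:free} follows by dominated convergence in $g$.

\smallskip{\em Step 2. The opening areas.} For the curve of type $n\in G$ from
$I$ to $J+n$ we define $A$ by
\begin{equation}\label{eq:area}
 A\tau=\int_I\int_J\kappa_n(x,y)\,d\nu_j(y)\,d\nu_j(x).
\end{equation}
We have $\nu_j(I)\nu_j(J)=(2^j\eps)^{d-1}$. By \eqref{eq:mutau} and
\eqref{eq:fit}, we get $A\le|B_{\delta_n\eps/8}|$, so the channel fits into its
tube.

Let $\mu_I$ be the sum of $A\mu$ over all ends of these channels and their
translates that lie in the panel $I$. Again by \eqref{eq:mutau} and
\eqref{eq:fit},
\[
 |\mu_I|\le2\sum_nD_n\|\kappa_n\|_\infty\,\nu_j(I)\le\tfrac12m_j\nu_j(I).
\]
For each of the $N^{d-1}$ loops at $I$ we define $A$ by
\begin{equation}\label{eq:loop}
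 2A(\mu+\tau)=N^{1-d}\big((m_j-m_{j+1})\nu_j(I)-\mu_I\big).
\end{equation}
The right-hand side lies between $0$ and $2m_j(2^j\eps)^{d-1}$. Hence
$0\le A\le4\rho_jm_j(2^j\eps)^{d-1}/\lambda=16m_0\eps^{d-1}/\lambda$. By
\eqref{eq:m0}, the loops fit as well.

\smallskip{\em Step 3. The extension.} For a new channel $K$, let $\eta_K$ be
the solution from Lemma \ref{lem:channel} whose end values are the averages of
$v$ over the two end discs. To match the trace of $v$ on the disc at $t=0$, we
add to $\eta_K$ the layer
\[
 (1-t/w)_+\big(v(\Psi(0,y)-te_d)-\eta_K(0)\big),
\]
and we do the same at $t=\ell$. This defines $E^\eps v$ on $K$. By Poincar\'e's
inequality, the layers have $H^1(K)$-norm at most $C\|\nabla v\|_{L^2(Z_K)}$.
Here $Z_K$ is the union of the two cylinders of radius and depth $w$ below the
end discs. With \eqref{eq:consist} we obtain
\[
 |a_K(E^\eps v,\fhi)-Aq(\eta_K,\Phi)|\le
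 C\big(\eps^{1/2}\|v\|_{L^2(\Sigma_K)}+\|\nabla v\|_{L^2(Z_K)}\big)\|\fhi\|_{H^1(K)} .
\]
The sets $\Sigma_K$ are disjoint. The sets $Z_K$ are disjoint and lie within
distance $\eps$ of $\Gamma+G$. The channels have bounded length, so the weight
varies by a bounded factor along each of them. The sum of the errors over all
new channels is therefore $o(1)\|\fhi\|_{-R,\Omega^\eps}$.

\smallskip{\em Step 4. Summation.} We evaluate $q(\eta_K,\Phi)$ with
\eqref{eq:flow}. If $\bar\fhi$ is the average of $\fhi$ over an end disc, then
$A|\bar\fhi-\Pi\fhi|^2$ is at most the integral of $|\fhi-\Pi\fhi|^2$ over this
disc. By \eqref{eq:Pi}, we may replace all disc averages of $v$ and $\fhi$ by
panel averages, with a total error $o(1)\|\fhi\|_{-R,\Omega_0}$. After this
replacement, \eqref{eq:area} and \eqref{eq:loop} turn
$\sum_KAq(\eta_K,\Phi)$ exactly into
\[
 -S_\kappa(\Pi v,\Pi\fhi)-(m_j-m_{j+1})\la\Pi v,\Pi\fhi\ra_j .
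\]
We remove $\Pi$ with \eqref{eq:Pi}. Applying \eqref{eq:free} to the remaining
term $m_{j+1}\la v,\fhi\ra^\eps$ of $c^\eps$, we arrive at \eqref{eq:hom}.
\end{proof}

\section{Proof of the main result}

We first state what the construction provides.

\begin{theorem}[Successive cancellation of the defect]\label{thm:main-2}
The generations can be chosen so that $\Omega_1$ is connected and every channel
of generation $j$ satisfies \eqref{eq:poinc} with $\rho=\rho_j$. Moreover, there
are normalized solutions $(u_j,f_j)$ of rate $R_j$ on $\Omega_j$, beginning with
$(u_0,0)$, such that
\begin{equation}\label{eq:main}
 |f_j|_{R_j}\le2^{-dj},\qquad
 \|u_{j+1}-u_j\|_{R_j,\Omega_0}\le2^{-j-2}\|u_0\|_{H^1(Q)} .
\end{equation}
\end{theorem}

The proof has three parts. (1) A nonnegative kernel cancels the defect exactly
(Proposition \ref{prop:kernel}). (2) The error made in realizing this kernel
can be moved to the free part of the wall, at a cost that is independent of
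$\eps$ (Proposition \ref{prop:control}). (3) The rate of a solution can be
raised by an arbitrarily small change (Lemma \ref{lem:rate}).

\subsection{A kernel that cancels the defect}

\begin{proposition}\label{prop:kernel}
Let $(u,f)$ be a normalized solution of rate $R'$ on $\Omega_j$. There is a
kernel $\kappa\ge0$ with $S_\kappa(u,\fhi)=\la f,\fhi\ra_j$ for all
$\fhi\in H^1(\Omega_j)$ of bounded support. For every $0\le R\le R'$ it
satisfies
\begin{equation}\label{eq:kbound}
 \|\kappa_n\|_\infty\le C_{j,R}\,e^{-R|n|}\,|f|_R\,\big(1+\|u\|_{R,\Omega_0}\big),
\end{equation}
where $C_{j,R}$ depends only on $j$, $R$ and $Q$.
\end{proposition}

\begin{proof}
Let $f=f^+-f^-$ be the decomposition into positive and negative parts. We set
\[
 h_g^\pm:=\la f^\pm,u(\cdot+g)\ra_j,\qquad
 h_g:=h_g^+-h_g^-=c_j(u,u(\cdot+g)).
\]
Since $c_j$ is symmetric and translation invariant, $h_g=h_{-g}$. With
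$p:=p^++p^-$ we define
\begin{align*}
 \kappa_n(x,y):={}&p^+(x)f_n^+(y)+p^-(x)f^-_n(y)-h_n^-p^+(x)p(y)\\
 &-\tfrac12h_np^+(x)p^+(y)+(|h_n^-|+|h_n|)\,p(x)p(y).
\end{align*}
The last term makes $\kappa_n$ nonnegative. It does not contribute to
$S_\kappa(u,\fhi)$, because the normalization gives $\int u_gp\,d\nu_j=0$ for
all $g$. The first two terms contribute
\[
 \la f,\fhi\ra_j+\sum_g\big(h_g^+P_g^+(\fhi)+h_g^-P_g^-(\fhi)\big).
\]
The third term contributes $-\sum_gh_g^-(P_g^+(\fhi)+P^-_g(\fhi))$, and the
fourth contributes $-\frac12\sum_g(h_g+h_{-g})P^+_g(\fhi)$. The total is
$\la f,\fhi\ra_j$.

By $|g|\le|n|+|n+g|$, the Cauchy--Schwarz inequality and the trace theorem,
$e^{R|g|}|h^\pm_g|\le C_{j,R}|f|_R\|u\|_{R,\Omega_0}$. Here $\nu_j$ enters only
through its density $2^{j(d-1)}$. This proves \eqref{eq:kbound}.
\end{proof}

\subsection{Moving errors to the free part of the wall}

We treat two situations together. The symbols
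$U,\nu,c,\la\cdot,\cdot\ra,P^\pm_g$ denote either
\begin{enumerate}
\item[(a)] a fixed $\Omega_j$ and its associated objects, or
\item[(b)] the sets $\Omega^\eps$ of Proposition \ref{prop:hom}, for a fixed
kernel, and their associated objects.
\end{enumerate}

\begin{proposition}[Uniform control]\label{prop:control}
Let $R>0$. There is a constant $C$ with the following property; in case (b) it
holds for all sufficiently small $\eps$ with the same $C$. Let $\theta$ have
Lipschitz constant at most $R$, and let $\mathcal E$ be a bounded linear
functional on $H_{-\theta}(U)$. Then there are $v$ and $f$ with $P_g^\pm(v)=0$
for all $g$, with $\|v\|_{\theta,U}+|f|_\theta\le C\|\mathcal E\|$, and with
\[
 c(v,\fhi)-\la f,\fhi\ra=\mathcal E(\fhi)\qquad\text{for all }\fhi\in H_{-\theta}(U).
\]
\end{proposition}

\begin{proof}
We treat case (b). Case (a) is the same argument without new channels.

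Let $\mathcal B^0\subset\dots\subset\mathcal B^5$ be balls about $0$ in $\R^d$,
independent of $\eps$, with $U\subset\mathcal B^0+G$. We choose the gap between
successive radii larger than $2$ plus the diameter of any channel, old or new,
together with its resonators, and larger than $2+\operatorname{diam}Q$. Let
$X(\fhi)$ be the supremum of $c(v,\fhi)$ over all $v$ with compact support in
$\mathcal B^5$, with $\|v\|_{H^1(U)}\le1$, and with $P^\pm_g(v)=0$ for all $g$.
Let $Y(\fhi)$ be the sum of $\int|\fhi_g|\,d\nu$ over all $g$ with
$Q+g\subset\mathcal B^5$. We claim that for each $\delta>0$ there is $C_\delta$
such that, for small $\eps$,
\begin{equation}\label{eq:local}
 \|\fhi\|_{H^1(U\cap\mathcal B^0)}\le\delta\|\fhi\|_{H^1(U\cap\mathcal B^5)}
 +C_\delta\big(X(\fhi)+Y(\fhi)\big).
\end{equation}
Otherwise there are, along a sequence $\eps\to0$, functions $\fhi^\eps$ of norm
one in $H^1(U\cap\mathcal B^5)$ with $X(\fhi^\eps)+Y(\fhi^\eps)\to0$, whose norms
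on $U\cap\mathcal B^0$ exceed $\delta$.

\smallskip{\em Step 1. The limit vanishes in the old domain.} Along a
subsequence, $\fhi^\eps$ converges weakly to some $\fhi$ in
$H^1(\Omega_j\cap\mathcal B^5)$. The convergence is strong in
$L^2(\Omega_j\cap\mathcal B^4)$, and the traces converge strongly in $L^2$ on
the top faces of all resonators in $\mathcal B^5$. The bounded densities of
$\nu^\eps$ converge weakly-$*$ to the density of $\nu_j$. Since
$Y(\fhi^\eps)\to0$, we find $\fhi=0$ on $\Gamma_j+g$ for these resonators.
Interior test functions show $\Delta\fhi+\lambda\fhi=0$, so $\fhi$ is analytic.

Let $Q+g\subset\mathcal B^3$. Let $v$ be smooth on its closure and supported
near a point of $(\Gamma_j\cap\{1/4<x_1<3/4\})+g$. No old channel is attached
there, so we can extend $v$ by zero to $\Omega_j$. All averages of $E^\eps v$
vanish, and $E^\eps v$ is bounded in $H^1(U)$ by its construction. Hence
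$c(E^\eps v,\fhi^\eps)\to0$. We apply \eqref{eq:hom} with $R=0$, after cutting
off $\fhi^\eps$ outside $\mathcal B^4$. Since the traces of $\fhi$ on the sets
$\Gamma_j+g$ vanish, this gives $a_{\Omega_j}(v,\fhi)=0$.

Thus $\fhi$ has zero Cauchy data on an open piece of the top face. Its
extension by zero across this piece solves the Helmholtz equation, and so
$\fhi=0$ in $Q+g$. By analyticity, $\fhi$ also vanishes in the adjacent old
channels. We conclude that $\fhi^\eps\to0$ in $L^2(\Omega_j\cap\mathcal B^2)$.

\smallskip{\em Step 2. The new channels.} Let $K$ be a new channel that meets
$\mathcal B^1$, and let $\Phi_K$ be the cross-sectional average of $\fhi^\eps$.
We solve
\[
 -(b\eta_K')'-\lambda b\eta_K=b\Phi_K,\qquad\eta_K(0)=\eta_K(\ell)=0 .
\]
By coercivity and the equation,
$\|\eta_K\|_{W^{1,\infty}}\le C\|\Phi_K\|_{L^2}$. Let $v$ be equal to $\eta_K$ on
these channels and zero elsewhere. By \eqref{eq:cross},
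$\sum_KA\|\Phi_K\|_{L^2}^2\le C$, so $v$ is bounded in $H^1(U)$. It vanishes on
the resonators, and therefore
$\sum_Ka_K(\eta_K,\fhi^\eps)=c(v,\fhi^\eps)\to0$. On the other hand,
\[
 q(\eta_K,\Phi_K)=\int_0^\ell b\Phi_K^2+\big[\eta_K'\Phi_K\big]_0^\ell .
\]
The end discs are disjoint subsets of $\Gamma_j+G$. Step 1 thus gives
$\sum_KA(\Phi_K(0)^2+\Phi_K(\ell)^2)\to0$. With \eqref{eq:consist} we obtain
$\sum_KA\int b\Phi_K^2\to0$. By \eqref{eq:cross} and Step 1,
$\|\fhi^\eps\|_{L^2(U\cap\mathcal B^1)}\to0$.

\smallskip{\em Step 3. Gradients.} Let $\chi\in C_c^\infty(\mathcal B^1)$ be
equal to one on $\mathcal B^0$. The averages of $\chi^2\fhi^\eps$ tend to zero.
We remove them with translates of $\zeta^\pm$ and use $X(\fhi^\eps)\to0$. This
gives $c(\chi^2\fhi^\eps,\fhi^\eps)\to0$. By Steps 1 and 2, all terms of this
expression other than $\int_U\chi^2|\nabla\fhi^\eps|^2$ tend to zero. Hence
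$\|\fhi^\eps\|_{H^1(U\cap\mathcal B^0)}\to0$. This contradiction proves
\eqref{eq:local}.

\smallskip{\em Step 4. Duality.} Let $V\subset H_\theta(U)$ be the closed
subspace on which all $P_g^\pm$ vanish. Let $\fhi\in H_{-\theta}(U)$ and
$X_g:=X(\fhi(\cdot+g))$. We take almost optimal test functions $v^g$ for $X_g$,
supported in $\mathcal B^5+g$, and test with finite sums
$\sum e^{-2\theta(g)}X_gv^g\in V$. The balls have bounded overlap, so
$\sum_ge^{-2\theta(g)}X_g^2\le C\|c(\cdot,\fhi)\|^2_{V^*}$.

We apply \eqref{eq:local} to $\fhi(\cdot+g)$, square, multiply by
$e^{-2\theta(g)}$ and sum. For $\delta$ small, depending only on $R$ and the
balls, the first term on the right is absorbed. The result is
\[
 \|\fhi\|_{-\theta,U}^2\le C\Big(\|c(\cdot,\fhi)\|_{V^*}^2
 +\sum_ge^{-2\theta(g)}\|\fhi_g\|_{L^1(\nu)}^2\Big).
\]
Therefore $\mathcal E$ is a bounded linear function of the pair
$(c(\cdot,\fhi),(\fhi_g)_g)$. This pair lies in the product of $V^*$ and a
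weighted $\ell^2$-sum of copies of $L^1(\nu)$. The dual of this product is
$V\times\{f:|f|_\theta<\infty\}$. The Hahn--Banach theorem provides $v$ and $f$.
\end{proof}

\begin{lemma}[Raising the rate]\label{lem:rate}
Let $(u,f)$ be a normalized solution of rate $R$ on $\Omega_j$, and let $R'>R$.
There are normalized solutions $(u',f')$ of rate $R'$ on $\Omega_j$ for which
$\|u'-u\|_{R,\Omega_j}+|f'-f|_R$ is arbitrarily small.
\end{lemma}

\begin{proof}
Let $0\le\chi_T\le1$ be uniformly Lipschitz functions of bounded support that
are constant on each resonator and equal to one for $|x|\le T$. As
$T\to\infty$, the pair $(\chi_Tu,\chi_Tf)$ converges to $(u,f)$ in the norms of
rate $R$. For large $T$, the function $\chi_Tu$ has the same averages as $u$.
The functional
\[
 \mathcal E(\fhi):=c_j(\chi_Tu,\fhi)-\la\chi_Tf,\fhi\ra_j
\]
has bounded support, and its norm on $H_{-R}(\Omega_j)$ tends to zero.

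Let $\theta(x):=\max\{R|x|,R'|x|-T'\}$, with $T'$ so large that
$\theta(x)=R|x|$ within distance one of the support of $\chi_T$. A cut-off
shows that the norm of $\mathcal E$ on $H_{-\theta}(\Omega_j)$ also tends to
zero. The Lipschitz constant of $\theta$ is $R'$ for all $T'$. Proposition
\ref{prop:control}, case (a), provides $(v,\tilde f)$ for $\mathcal E$ with
$\|v\|_{\theta,\Omega_j}+|\tilde f|_\theta\to0$. The pair
$(\chi_Tu-v,\chi_Tf-\tilde f)$ has the required properties.
\end{proof}

\subsection{Induction and passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main-2}]
Let $\sigma_j:=\min\{2^{-dj},\beta_j/(2C_{j,R_j})\}$. These numbers are fixed
before the construction starts. We maintain the inequality
\begin{equation}\label{eq:ind}
 |f_j|_{R_j}\big(1+\|u_j\|_{R_j,\Omega_0}\big)<\sigma_j ,
\end{equation}
which holds for $j=0$ since $f_0=0$. Assume that it holds for $j$, and write
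$R:=R_{j+1}$.

\smallskip{\em Step 1. Choice of the kernel.} By Lemma \ref{lem:rate} there is
a normalized solution $(u,f)$ of rate $R+1$ on $\Omega_j$ that still satisfies
\eqref{eq:ind}, with $\|u-u_j\|_{R_j,\Omega_0}\le2^{-j-3}\|u_0\|_{H^1(Q)}$. Let
$\kappa$ be its kernel from Proposition \ref{prop:kernel}. Then
\[
 0\le\kappa_n\le\tfrac12\beta_je^{-R_j|n|},\qquad
 \|\kappa_n\|_\infty\le Ce^{-(R+1)|n|}.
\]
For $n=2e_1,\dots,2e_k$ we add a small positive multiple of $p(x)p(y)$ to
$\kappa_n$. This preserves \eqref{eq:adm} and does not change
$S_\kappa(u,\cdot)$. It ensures that $\Omega_{j+1}$ will be connected.

Let $T\ge2$, and let $\kappa^T$ consist of the terms of $\kappa$ with
$|n|\le T$. Then
\begin{equation}\label{eq:trunc}
 c_j(u,\fhi)-S_{\kappa^T}(u,\fhi)=\la f^T,\fhi\ra_j ,
\end{equation}
where
\[
 f^T_g(y):=\sum_{|n|>T}\int\big(\kappa_n(x,y)u_{g-n}(x)
 +\kappa_n(y,x)u_{g+n}(x)\big)\,d\nu_j(x).
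\]
Young's inequality for convolutions gives
$|f^T|_R\le C\|u\|_{R,\Omega_0}\sum_{|n|>T}e^{R|n|}\|\kappa_n\|_\infty$, which
tends to zero as $T\to\infty$. By density, \eqref{eq:trunc} holds for all
$\fhi\in H_{-R}(\Omega_j)$. We fix $T$ with
$|f^T|_R(1+\|u\|_{R,\Omega_0})<\sigma_{j+1}$.

\smallskip{\em Step 2. Realization and correction.} We apply Proposition
\ref{prop:hom} to $\kappa^T$ and set
\[
 u^\eps:=E^\eps u-\sum_{g,\pm}\big(P_g^{\pm,\eps}(u)-P_g^\pm(u)\big)\,
 \zeta^\pm(\cdot-g).
\]
With respect to $\nu^\eps$, this function has the averages required in
Definition \ref{def:sol}. By \eqref{eq:free}, the norm of the sum in
$H_R(\Omega^\eps)$ tends to zero. By \eqref{eq:hom}, \eqref{eq:free} and
\eqref{eq:trunc}, the norm of
\[
 \mathcal E^\eps(\fhi):=c^\eps(u^\eps,\fhi)-\la f^T,\fhi\ra^\eps
\]
on $H_{-R}(\Omega^\eps)$ tends to zero. Proposition \ref{prop:control}, case
(b), provides $(v^\eps,f^\eps)$ for $\mathcal E^\eps$ with
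$\|v^\eps\|_{R,\Omega^\eps}+|f^\eps|_R\to0$. The pair
\[
 u_{j+1}:=u^\eps-v^\eps,\qquad f_{j+1}:=f^T|_{\Gamma_{j+1}+G}-f^\eps
\]
is a normalized solution of rate $R$ on $\Omega^\eps$. As $\eps\to0$, we have
$\|u_{j+1}-u\|_{R,\Omega_0}\to0$ and $|f_{j+1}|_R\le|f^T|_R+o(1)$. We fix $\eps$
so small that \eqref{eq:ind} holds for $j+1$ and that \eqref{eq:main} and
\eqref{eq:poinc} hold for $j$. Setting $\Omega_{j+1}:=\Omega^\eps$ completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
The set $\Omega=\bigcup_j\Omega_j$ is open, connected and $G$-periodic. By the
construction in the appendix, it is bounded in the last $d-k$ directions.

\smallskip{\em Step 1. Compactness.} We sum \eqref{eq:poinc} over the channels
of all generations $\ge j$, modulo $G$. Their end discs are disjoint. The trace
theorem on $Q$ gives
\[
 \|\fhi\|^2_{L^2((\Omega\setminus\Omega_j)/G)}\le
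 C\rho_j^{-1}\|\fhi\|_{H^1(\Omega/G)}^2
\]
with $C$ independent of $j$. Rellich's theorem holds on the Lipschitz set
$\Omega_j/G$. Since $\rho_j\to\infty$, the embedding in \eqref{eq:rellich} is a
norm limit of compact operators.

\smallskip{\em Step 2. The eigenfunction.} By \eqref{eq:main}, the functions
$u_j$ converge in $H^1(\Omega_0)$ to a limit of norm at least
$\frac12\|u_0\|_{H^1(Q)}$. The density of $\nu_j$ is $2^{j(d-1)}$, while
$m_j+|f_j|_0\le C2^{-dj}$. Hence, for $\fhi\in H^1(\Omega_j)$,
\begin{equation}\label{eq:final}
 |a_{\Omega_j}(u_j,\fhi)|=|\la m_ju_j+f_j,\fhi\ra_j|
 \le C2^{-j}\|\fhi\|_{H^1(\Omega_0)} .
\end{equation}
With $\fhi=u_j$ and $\lambda\le1$ we find
$\int_{\Omega_j}|\nabla u_j|^2\le\int_{\Omega_j}u_j^2+C$. Summing
\eqref{eq:poinc} over all channels, with $\rho\ge4$, we find
$\int_{\Omega_j}u_j^2\le C+\frac14\int_{\Omega_j}|\nabla u_j|^2$. The norms
$\|u_j\|_{H^1(\Omega_j)}$ are therefore bounded.

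We extend $u_j$ and $\nabla u_j$ by zero to $\Omega$ and take weak limits in
$L^2(\Omega)$ along a subsequence. Every compact subset of $\Omega$ lies in some
$\Omega_j$. The limits are thus a function $u\in H^1(\Omega)$ and its gradient,
and $u\ne0$ on $\Omega_0$. For $\fhi\in H^1(\Omega)$, the limit $j\to\infty$ in
\eqref{eq:final} gives \eqref{eq:weak}.

The translates $u(\cdot+g)$ are eigenfunctions of equal norm that tend weakly
to zero as $|g|\to\infty$. The eigenspace therefore has infinite dimension. The
rescaling described in Section \ref{ssec:geo} concludes the proof.
\end{proof}

\appendix
\section{Disjoint paths}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
{\em Step 1. Routes.} We label the fine intervals of $F_j$ from left to right
by $a=rN+s$ with $0\le r,s<N$. The interval $a$ lies in the coarse interval
$r$. For a type $n\in G$ let $\pi(rN+s):=sN+r$. For the type $*$ let $\pi$ be
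the identity, and use the displacement $n=0$. A {\em box} is a product of $d$
fine intervals, shifted by a vector in $\Z^d$. Its {\em label} is the list of
the labels of these intervals.

For each $(a_1,\dots,a_{d-1})$ we set $a_d:=a_1+\dots+a_{d-1}\bmod N^2$. We
define a route that consists of the following axis-parallel legs.
\begin{enumerate}
\item It rises from $\Gamma$ to the box in $(0,1)^d$ with label
$(a_1,\dots,a_d)$.
\item It makes $|n|_1+2$ steps of length one. The first is $e_1$. The next
$|n|_1$ steps add up to $n$, with those in direction $x_1$ taken first. The
last is $-e_1$.
\item Within $(0,1)^d+n$, it changes the entry $a_i$ of the label to
$\pi(a_i)$, successively for $i=1,\dots,d-1$. Such a leg may have length zero.
\item It descends to $\Gamma+n$.
\end{enumerate}
There are $L_n$ legs, each of length at most one, and at least two of them have
length one. The lower corner of every unit cube that is visited has an even
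last coordinate or an odd first coordinate, so the cube contains no resonator.
The last $d-k$ coordinates stay in $[0,1]$. By the choice of $\pi$, the ends of
the routes are distributed among the panels as claimed.

At each stage, any $d-1$ entries of the current label determine
$(a_1,\dots,a_{d-1})$. The $i$-th legs of two different routes of one type
therefore never meet the same box, even after translation by $G$. The same is
true for a route and its own translates, since the period is two.

\smallskip{\em Step 2. Polygons.} By the choice of $\delta_n$ there are
disjoint open intervals $O_n\subset(0,\eps/2)$ of length
$(L_n+1)\delta_n\eps$, one for each type. Let $o_1<\dots<o_{L_n}$ divide $O_n$
into equal parts. We draw the $i$-th leg through the points with offset
$(o_i,\dots,o_i)$ from the lower corners of its boxes.

In the box shared by the legs $i$ and $i+1$, we join them by a staircase of $d$
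steps, each of which raises one offset from $o_i$ to $o_{i+1}$. We take the
first step perpendicular to leg $i$ and the last one perpendicular to leg
$i+1$. The staircase then meets these legs only at its ends.

A point of an $i$-th leg has at least $d-1$ coordinates with offset $o_i$.
Since $2(d-1)>d$, legs with different numbers are disjoint. Legs with the same
number are disjoint by Step 1. Because of its offsets, the $i$-th staircase can
meet only legs with the numbers $i$, $i+1$ and staircases adjacent to such
legs. By Step 1, all of these in its box belong to its own route.

The polygons of type $n$ and their translates are thus simple and disjoint.
Distinct coordinate values of their vertices differ by at least $\delta_n\eps$,
so disjoint edges have at least this distance.

\smallskip{\em Step 3. Tubes.} We round the corners with quarter circles of
radius $\delta_n\eps/4$. For large $N$, the lengths are then between $1$ and
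$L_n+1$. The closed tube of radius $\delta_n\eps/8$ lies within distance
$3\delta_n\eps/8$ of its polygon. The tubes of one type are therefore embedded
and disjoint, and they meet $\bar\Omega_0$ only in their end discs.

Let $\Lambda_{j,n}$ be the set of real numbers that lie, modulo one, in a fine
interval of generation $j$ with offset in $O_n$. These sets are disjoint for
different pairs $(j,n)$, because generation $j$ uses the left halves of its
fine intervals and all later generations use the right halves. Every point of a
tube of generation $j$ and type $n$ has at least $d-1$ coordinates in
$\Lambda_{j,n}$. Since $2(d-1)>d$, tubes of different types or generations are
disjoint. The horizontal coordinates of the end discs lie in $\Lambda_{j,n}$,
so these discs do not meet $\Gamma_{j+1}+G$.
\end{proof}

\end{document}
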